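\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfs}{\boldsymbol}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Pp}{\mathbb P}
\newcommand{\fq}{\F_q}
\newcommand{\cfq}{\overline{\F}_q}
\newcommand{\wt}{{\sf wt}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Factorization patterns: a short proof]{A short proof of the
estimate for factorization patterns on nonlinear families over a
finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal A$ be a family of monic polynomials of degree $r$ over
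$\fq$ whose coefficients satisfy $m$ polynomial equations. Under
suitable hypotheses, Matera, P\'erez and Privitelli proved that
$\mathcal T(\bfs\lambda)q^{r-m}+\mathcal O(q^{r-m-1/2})$ members of
$\mathcal A$ have factorization pattern $\bfs\lambda$, with explicit
constants. Here $\mathcal T(\bfs\lambda)$ is the probability that a
random permutation has cycle pattern $\bfs\lambda$. We give a short
proof of this theorem, for every $q$, under the same hypotheses and
with smaller constants. The only deep result it uses is Weil's bound
for nonsingular curves.
\end{abstract}

\maketitle

\section{Introduction}
Over a large finite field $\fq$, the irreducible factors of a random
polynomial behave like the cycles of a random permutation. Say that a
polynomial of degree $r$ has factorization pattern
$\bfs\lambda:=1^{\lambda_1}\cdots r^{\lambda_r}$ if, for each $i$, it
has $\lambda_i$ irreducible factors of degree $i$, counted with
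multiplicity. Cohen \cite{Cohen70} proved that the frequency of this
pattern tends, as $q$ grows, to
$$\mathcal T(\bfs\lambda):=\prod_{i=1}^r\frac1{i^{\lambda_i}\lambda_i!},$$
the frequency of the cycle pattern $\bfs\lambda$ among the
permutations of $r$ letters.

The same law holds on many linear families of polynomials (see
\cite{Cohen72}, \cite{BaBaRo15} and \cite{CeMaPe17}). Gao, Howell and
Panario \cite[Problem 2.2]{GaHoPa99} raised the question for nonlinear
families, and Matera, P\'erez and Privitelli \cite{MaPePr20} answered
it with a general criterion and an explicit error term. Their method
is developed further in \cite{GiMaPePr23} for families whose last
coefficients are free. An explicit Chebotarev theorem for general
covers is also available \cite{Benbenishty26}, but its error term is
exponential in the ambient dimension. Our purpose is to give a short
proof of the main theorem of \cite{MaPePr20}.

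We recall the setting. Let $1\le m<r$ and $0\le k\le r-1$. A point
$(a_{r-1},\dots,a_0)$ of $\A^r:=(\cfq)^r$ is regarded as the
polynomial $T^r+a_{r-1}T^{r-1}+\dots+a_0$. Let
$\bfs G:=(G_1,\dots,G_m)$ consist of elements of
$\fq[A_{r-1},\dots,A_0]$ \emph{in which $A_k$ does not occur}, and put
$$W:=\{\bfs G=0\}\subset\A^r,\qquad \mathcal A:=W(\fq).$$
Give $A_j$ the weight $r-j$. Let $d_i$ be the weight of $G_i$, let
$G_i^\wt$ be the sum of its terms of that weight, and put
$W^\wt:=\{\bfs G^\wt=0\}$. For $Z\subset\A^r$, let $\mathcal D(Z)$ be
the set of $f\in Z$ with a multiple root. Let $\mathcal S_1(Z)$ be the
subset of $\mathcal D(Z)$ where the first subdiscriminant vanishes,
that is, where $\deg\gcd(f,f')\ge2$. The hypotheses of
\cite{MaPePr20} are these:
\begin{itemize}
\item[$({\sf H}_1)$] $\bfs G$ is a regular sequence.
\item[$({\sf H}_2)$] The Jacobian matrix of $\bfs G$ has rank $m$
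throughout $W$.
\item[$({\sf H}_3)$] Both conditions also hold for $\bfs G^\wt$ and
$W^\wt$.
\item[$({\sf H}_4)$] The codimension of $\mathcal D(W)$ in $W$ is
positive.
\item[$({\sf H}_5)$] The codimension of
$\mathcal E:=\{f\in\mathcal D(W):f(0)=0\}\cup\mathcal S_1(W)$ in
$\mathcal D(W)$ is positive.\footnote{In \cite{MaPePr20} the first set
is printed with $W$ in place of $\mathcal D(W)$. The form given here
is implied by the printed one, and it is the form checked in the
examples of that paper.}
\item[$({\sf H}_6)$] The codimension of $\mathcal D(W^\wt)$ in $W^\wt$
is positive.
\end{itemize}
In particular, each $d_i$ is positive and
\begin{equation}\label{eq: dimensions}
\dim\mathcal D(W)\le r-m-1,\quad \dim\mathcal D(W^\wt)\le r-m-1,\quad
\dim\mathcal E\le r-m-2.
\end{equation}

Write $\mathcal A_{\bfs\lambda}$ for the set of members of
$\mathcal A$ with pattern $\bfs\lambda$, and set
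\begin{equation}\label{eq: delta D}
\delta:=d_1\cdots d_m,\qquad D:=\sum_{i=1}^m(d_i-1).
\end{equation}

\begin{theorem}\label{th: intro}
If $({\sf H}_1)$--$({\sf H}_6)$ hold, then for every pattern
$\bfs\lambda$,
$$\big||\mathcal A_{\bfs\lambda}|-\mathcal T(\bfs\lambda)q^{r-m}\big|
\le q^{r-m-1}\Big(\mathcal T(\bfs\lambda)
\big(D\delta\,q^{1/2}+3D^2\delta^2+r^2\delta\big)+r^2\delta\Big).$$
\end{theorem}

This is \cite[Theorem 1.1]{MaPePr20} with $3$ in place of $14$. We
prove a sharper form, Theorem \ref{th: patterns}, which also implies
both inequalities of \cite[Theorem 4.6]{MaPePr20}.

As in \cite{CeMaPe17} and \cite{MaPePr20}, we pass from coefficients
to roots, which leaves us with the rational points of an affine
variety $V$ to count. From there the original proof has three stages.
It first computes the minors of the Jacobian matrix of the elementary
symmetric polynomials, using the Cauchy--Binet formula, generalized
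Vandermonde determinants and Trudi's formula. It then shows that the
relevant ideals are radical and that the projective closure of $V$ is
a normal complete intersection. Finally it invokes the estimate of
\cite{CaMaPr15} for such varieties, whose proof rests on polar
varieties and multiprojective intersection theory.

We replace the first stage by one observation (Lemma
\ref{lemma: tangent}). Moving the roots of a polynomial with a single
double root $\beta$ produces every first--order variation that
vanishes at $\beta$. If $\beta\ne0$, the free monomial $T^k$ supplies
the missing direction. We replace the other two stages by an average
of Weil's bound over the translates of one linear subspace of $\A^r$.
This needs only the ranks of two Jacobian matrices, so we never have
to study the ideal of $V$, its projective closure, its normality or
its irreducibility.

Several of the ingredients have precedents. Counting points on curve
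sections goes back to Lang and Weil \cite{LaWe54}, and is the method
of \cite{CaMa07} and \cite{CaMaPr15}. The resultant that we use to
detect singular sections, and its degree bound $D(D+2)\delta$, appear
for projective sections in \cite[Theorem 3.5]{MaPePr16} (see
\cite{Benoist12} for the related discriminant). Proposition
\ref{prop: resultant} is an affine, parametrized variant, which we
prove in full. Sawin \cite[Lemma 2.2]{Sawin21} also locates singular
points by differentiating a product of linear factors, in the case of
prescribed leading coefficients.

Section \ref{sec: tools} lists the classical facts that we assume.
Section \ref{sec: count} estimates the number of solutions of an
affine system, and Section \ref{sec: patterns} derives Theorem
\ref{th: intro} from this estimate.

\section{Tools from algebraic geometry}\label{sec: tools}
Varieties are taken over $\cfq$ and may be reducible; one of negative
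dimension is empty. For a system of polynomials
$\bfs P=(P_1,\dots,P_m)$, we write $V(\bfs P)$ for its zero set,
$d\bfs P_x$ for its differential at $x$, and
$$\Sigma(\bfs P):=\{x\in V(\bfs P):\rank d\bfs P_x<m\}.$$
By the Jacobian criterion, $V(\bfs P)$ is nonsingular of codimension
$m$ at each of its points outside $\Sigma(\bfs P)$. We also recall
that the matrices of rank less than $m$ have codimension $1$ among
$m\times m$ matrices, and codimension $2$ among $m\times(m+1)$
matrices.

\subsection{Rational points}
Suppose that an affine variety $Z$ is defined by polynomials over
$\fq$ of degrees at most $e_1,\dots,e_s$, where $e_i\ge1$, and that
$\dim Z\le n$. B\'ezout's inequality \cite{Heintz83} and
\cite[Lemma 2.1]{CaMa06} give
\begin{equation}\label{eq: upper bound}
|Z(\fq)|\le e_1\cdots e_s\,q^n.
\end{equation}
A nonzero polynomial over $\cfq$ of degree $e$ in $n$ variables has at
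most $eq^{n-1}$ zeros in $\fq^n$. If its degree in each variable is
less than $q$, it does not vanish on all of $\fq^n$.

\subsection{Complete intersection curves}\label{subsec: curves}
Let $C\subset\Pp^{m+1}$ be defined by $m$ forms of positive degrees
$d_1,\dots,d_m$ whose Jacobian matrix has rank $m$ throughout $C$.
Then $C$ is a connected nonsingular curve, hence absolutely
irreducible. Its genus $g$ satisfies $2g-2=\delta(D-2)$, with $\delta$
and $D$ as in \eqref{eq: delta D} (see
\cite[Exercise II.8.4]{Hartshorne77}). If the forms have coefficients
in $\fq$, Weil's bound \cite{Weil48} therefore reads
\begin{equation}\label{eq: Weil}
\big||C(\fq)|-q-1\big|\le b\,q^{1/2},\qquad b:=\delta(D-2)+2.
\end{equation}

\subsection{Resultants}
Let $P_0,\dots,P_s$ be forms in $t_0,\dots,t_s$ of positive degrees
$e_0,\dots,e_s$, and put $E:=e_0\cdots e_s$. Their resultant is a
universal integer polynomial in their coefficients, which vanishes
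exactly when the forms have a common zero in $\Pp^s$. Each of its
monomials has the following two properties (see
\cite[Chapter 3, \S\S2--3]{CoLiOs05} and \cite[\S5.13]{Jouanolou91}):
\begin{itemize}
\item[$({\sf R}_1)$] it has degree $E/e_i$ in the coefficients of
$P_i$;
\item[$({\sf R}_2)$] for each fixed $j$, it has weight $E$ when every
coefficient of $t_0^{\alpha_0}\cdots t_s^{\alpha_s}$ is given the
weight $\alpha_j$.
\end{itemize}

\section{Estimates on the number of solutions of an affine system}
\label{sec: count}
Throughout this section, $1\le m<r$ and $\bfs R=(R_1,\dots,R_m)$ is
any system in $\fq[X_1,\dots,X_r]$ with positive degrees
$d_1,\dots,d_m$. We define $\delta$, $D$ and $b$ by
\eqref{eq: delta D} and \eqref{eq: Weil}. Let $\bfs R^h(X_0,\bfs X)$
be the homogenized system, so that
$\bfs R^\infty:=\bfs R^h(0,\bfs X)$ consists of the leading forms of
the $R_i$. Our only assumption is
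\begin{equation}\label{eq: assumption}
\dim\Sigma(\bfs R)\le r-m-2,\qquad
\dim\Sigma(\bfs R^\infty)\le r-m-1.
\end{equation}
It implies that $V:=V(\bfs R)$ has dimension at most $r-m$.

\subsection{The geometry of the linear sections}
For $\bfs v=(v_0,\dots,v_{m+1})\in(\A^r)^{m+2}$, we restrict $\bfs R$
to the affine subspace through $v_0$ with directions
$v_1,\dots,v_{m+1}$. In homogeneous coordinates
$t=(t_0,\dots,t_{m+1})$ this gives the forms
$$\bfs F_{\bfs v}(t):=\bfs R^h(t_0,x),\qquad
x:=t_0v_0+\dots+t_{m+1}v_{m+1}.$$
Let $C_{\bfs v}\subset\Pp^{m+1}$ be their zero set. Their Jacobian
matrix with respect to $t_1,\dots,t_{m+1}$ is the $m\times(m+1)$
matrix
\begin{equation}\label{eq: matrix}
M_{\bfs v}(t)=\frac{\partial\bfs R^h}{\partial\bfs X}(t_0,x)\cdot
(v_1\,|\cdots|\,v_{m+1}).
\end{equation}
Call $\bfs v$ \emph{good} if $M_{\bfs v}$ has rank $m$ throughout
$C_{\bfs v}$. In that case $C_{\bfs v}$ is a curve as in Section
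\ref{subsec: curves}. Moreover, the Jacobian criterion applies within
the hyperplane $\{t_0=0\}\simeq\Pp^m$, so $C_{\bfs v}\cap\{t_0=0\}$ is
finite. By B\'ezout's theorem it has at most $\delta$ points.

The usual dimension count behind Bertini's theorem provides a good
section over $\cfq$.

\begin{lemma}\label{lemma: good}
Some $\bfs v\in(\A^r)^{m+2}$ is good.
\end{lemma}
\begin{proof}
For $t\in\Pp^{m+1}$, let $B_t$ be the set of $\bfs v$ with
$\bfs F_{\bfs v}(t)=0$ and $\rank M_{\bfs v}(t)<m$. Scale the first
nonzero coordinate $t_l$ of $t$ to $1$, and use $x$ in place of $v_l$
as a coordinate on $(\A^r)^{m+2}$.

Suppose that $l=0$. Then $\bfs v\in B_t$ means that $x\in V$ and the
matrix with columns $d\bfs R_x(v_j)$, $1\le j\le m+1$, has rank less
than $m$. The condition $x\in\Sigma(\bfs R)$ has codimension at least
$m+2$. The other $x\in V$ form a set of codimension $m$. For them
$d\bfs R_x$ is surjective, so the rank condition has codimension $2$
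in $v_1,\dots,v_{m+1}$. Thus $B_t$ has codimension at least $m+2$.

If $l>0$, argue in the same way with $\bfs R^\infty$ and the square
matrix obtained by omitting column $l$. This shows that $B_t$ has
codimension at least $m+1$.

The points $t$ of these two kinds form sets of dimensions $m+1$ and
$m$. Hence the variety $\{(t,\bfs v):\bfs v\in B_t\}$ has smaller
dimension than $(\A^r)^{m+2}$, and cannot project onto it.
\end{proof}

A resultant turns this single good section into a bound on all the bad
ones.

\begin{proposition}\label{prop: resultant}
Let $D\ge1$ and $K:=D(D+2)\delta$. There is a nonzero polynomial
$\Delta(\bfs v)$ over $\cfq$, of degree at most $K$ in each vector
$v_j$, such that $\bfs v$ is good whenever $\Delta(\bfs v)\ne0$.
\end{proposition}
\begin{proof}
Fix a good $\bfs v^*$. The maximal minors of $M_{\bfs v}$ are forms of
degree $D$ in $t$, and for $\bfs v=\bfs v^*$ they have no common zero
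on the irreducible curve $C_{\bfs v^*}$. We may therefore choose a
minor $J_{\bfs v}$ such that $J_{\bfs v^*}$ has finitely many zeros on
$C_{\bfs v^*}$, and then a linear combination $J'_{\bfs v}$ of the
minors, with coefficients in $\cfq$, such that $J'_{\bfs v^*}$
vanishes at none of these zeros. Put
$$\Delta(\bfs v):=\Res(\bfs F_{\bfs v},J_{\bfs v},J'_{\bfs v}),$$
a resultant of $m+2$ forms in $m+2$ variables with $E=\delta D^2$.
Then $\Delta(\bfs v^*)\ne0$, while $\Delta(\bfs v)=0$ if $\bfs v$ is
not good.

The vector $v_j$ enters $\bfs F_{\bfs v}$ only through the product
$t_jv_j$. By \eqref{eq: matrix}, it enters a minor in the same way and
also, linearly, through at most one column. So the coefficient of
$t^\alpha$ has degree at most $\alpha_j$ in $v_j$ for the forms
$\bfs F_{\bfs v}$, and at most $\alpha_j+1$ for $J_{\bfs v}$ and
$J'_{\bfs v}$. By $({\sf R}_2)$ and $({\sf R}_1)$, the degree of
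$\Delta$ in $v_j$ is at most $E+2E/D=K$.
\end{proof}

\subsection{The number of $\fq$--rational points of $V$}
We now fix the directions of the section and average over its base
point.

\begin{theorem}\label{th: count}
If \eqref{eq: assumption} holds, then
$$\big||V(\fq)|-q^{r-m}\big|\le
q^{r-m-1}\big(b\,q^{1/2}+D(D+2)\delta^2\big).$$
\end{theorem}
\begin{proof}
If $D=0$, the system is linear, of rank $m$ by
\eqref{eq: assumption}. Then $|V(\fq)|=q^{r-m}$ and both sides are
zero. So let $D\ge1$, whence $2\le\delta\le K$. If $q\le K$, then
\eqref{eq: upper bound} bounds the left side by
$\delta q^{r-m}\le K\delta q^{r-m-1}$, which suffices.

Let $q>K$. Then $\Delta$ is nonzero at some point
$\bfs w=(w_0,\dots,w_{m+1})$ of $(\fq^r)^{m+2}$. For $u\in\fq^r$ put
$\bfs v(u):=(u,w_1,\dots,w_{m+1})$, and let $N(u)$ be the number of
$\fq$--rational points of $C_{\bfs v(u)}$ with $t_0\ne0$. Thus $N(u)$
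counts the $(t_1,\dots,t_{m+1})\in\fq^{m+1}$ with
$u+\sum_{j\ge1}t_jw_j\in V$, and
\begin{equation}\label{eq: average}
\sum_{u\in\fq^r}\big(N(u)-q\big)=q^{m+1}\big(|V(\fq)|-q^{r-m}\big).
\end{equation}

The set $C_{\bfs v(u)}\cap\{t_0=0\}$ does not depend on $u$. As
$\bfs w$ is good, it has at most $\delta$ points. Hence every
$C_{\bfs v(u)}$ has dimension at most one, and
\eqref{eq: upper bound} gives $0\le N(u)\le\delta q$. Therefore
$$|N(u)-q|\le(\delta-1)q\quad\text{for all }u.$$
The polynomial $\Delta(\bfs v(u))$ in $u$ is nonzero and has degree at
most $K$, so $\bfs v(u)$ is good for all but at most $Kq^{r-1}$ values
of $u$. When it is good, \eqref{eq: Weil} gives
$$|N(u)-q|\le b\,q^{1/2}+\delta.$$
The sum in \eqref{eq: average} is thus at most
$q^r\big(b\,q^{1/2}+\delta+K(\delta-1)\big)\le
q^r(b\,q^{1/2}+K\delta)$ in absolute value. Dividing by $q^{m+1}$
proves the theorem.
\end{proof}

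\section{Factorization patterns in the family $\mathcal A$}
\label{sec: patterns}
We return to a system $\bfs G$ satisfying
$({\sf H}_1)$--$({\sf H}_6)$, and fix a pattern $\bfs\lambda$.

\subsection{From patterns to roots}
We use the parametrization of \cite{CeMaPe17}, with arbitrary bases.
For each $i$, choose a basis $\theta_{i,1},\dots,\theta_{i,i}$ of
$\F_{q^i}$ over $\fq$. Label the $r$ variables as $X_{i,j,h}$, where
$1\le i\le r$, $1\le j\le\lambda_i$ and $1\le h\le i$, and put
$$Y_{i,j,s}:=\sum_{h=1}^i\theta_{i,h}^{\,q^s}X_{i,j,h}\quad(0\le s<i),
\qquad \Phi:=\prod_{i,j,s}(T-Y_{i,j,s}).$$
The matrices $(\theta_{i,h}^{\,q^s})_{s,h}$ are invertible, because
distinct field automorphisms are linearly independent. So the
$Y_{i,j,s}$ are linear coordinates on $\A^r$, which we also denote by
$Y_1,\dots,Y_r$. It follows that $\Phi:\A^r\to\A^r$ is surjective with
finite fibers. In particular, taking preimages under $\Phi$ does not
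increase dimension. The Frobenius map, acting on coefficients,
permutes the $Y_l$, so $\Phi$ is defined over $\fq$.

\begin{lemma}\label{lemma: fibers}
A monic square--free $f\in\fq[T]$ of degree $r$ has
$1/\mathcal T(\bfs\lambda)$ preimages in $\fq^r$ under $\Phi$ if its
pattern is $\bfs\lambda$, and none otherwise.
\end{lemma}
\begin{proof}
A point $x\in\fq^r$ amounts to a choice of elements
$\xi_{i,j}:=Y_{i,j,0}(x)\in\F_{q^i}$, and $\Phi(x)$ is the product of
the polynomials $\prod_{s<i}(T-\xi_{i,j}^{\,q^s})$. If $\Phi(x)$ is
square--free, each of these is irreducible of degree $i$, so the
pattern is $\bfs\lambda$. Conversely, if $f$ has pattern
$\bfs\lambda$, its preimages correspond to the ways of ordering the
$\lambda_i$ irreducible factors of each degree $i$ and selecting a
root of every factor. There are $\prod_i\lambda_i!\,i^{\lambda_i}$ of
these.
\end{proof}

The next lemma is the only place where we use the absence of $A_k$
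from the equations.

\begin{lemma}\label{lemma: tangent}
Let $\bfs H$ be $\bfs G$ or $\bfs G^\wt$, let
$x\in\Sigma(\bfs H\circ\Phi)$, and put $f:=\Phi(x)$. Then $f$ has at
most $r-2$ distinct roots, or $T^2$ divides $f$.
\end{lemma}
\begin{proof}
The tangent space to $\A^r$ at $f$ is the space $U$ of polynomials of
degree less than $r$. The map $d\bfs H_f:U\to\A^m$ is surjective by
$({\sf H}_2)$ or $({\sf H}_3)$, and it sends $T^k$ to
$(\partial\bfs H/\partial A_k)(f)=0$.

Since $\partial\Phi/\partial Y_l=-\Phi/(T-Y_l)$, the image $I$ of
$d\Phi_x$ is spanned by the polynomials $f/(T-\alpha)$, where $\alpha$
runs over the distinct roots of $f$. They are linearly independent,
because the fractions $1/(T-\alpha)$ are.

Suppose that the conclusion fails. If $f$ has $r$ distinct roots, then
$I=U$. Otherwise $f$ has $r-1$ distinct roots and its double root
$\beta$ is nonzero. Then $I$ is a hyperplane of $U$ whose elements
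vanish at $\beta$, so $T^k\notin I$. In both cases $I$ and $T^k$ span
$U$, and hence $d\bfs H_f(I)=d\bfs H_f(U)=\A^m$. By the chain rule
$d(\bfs H\circ\Phi)_x$ has rank $m$, a contradiction.
\end{proof}

\begin{corollary}\label{coro: system}
The system $\bfs R:=\bfs G\circ\Phi$ has degrees $d_1,\dots,d_m$ and
satisfies \eqref{eq: assumption}.
\end{corollary}
\begin{proof}
The coefficient of $T^j$ in $\Phi$ is a form of degree $r-j$, and
$G_i^\wt\circ\Phi\ne0$ because $\Phi$ is surjective. So
$\deg R_i=d_i$ and $\bfs R^\infty=\bfs G^\wt\circ\Phi$. A polynomial
$f$ of degree $r$ with at most $r-2$ distinct roots has
$\deg\gcd(f,f')\ge2$. Lemma \ref{lemma: tangent} therefore gives
$$\Sigma(\bfs R)\subset\Phi^{-1}(\mathcal E),\qquad
\Sigma(\bfs R^\infty)\subset\Phi^{-1}\big(\mathcal D(W^\wt)\big),$$
and \eqref{eq: assumption} follows from \eqref{eq: dimensions}.
\end{proof}

\subsection{The size of $\mathcal A_{\bfs\lambda}$}
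Theorem \ref{th: count} now applies to $V:=V(\bfs R)=\Phi^{-1}(W)$,
and only the polynomials with multiple roots remain to be handled. Let
$\mathcal A^{sq}_{\bfs\lambda}$ be the set of square--free members of
$\mathcal A_{\bfs\lambda}$, and put $V^=:=\Phi^{-1}(\mathcal D(W))$.
By Lemma \ref{lemma: fibers},
\begin{equation}\label{eq: square-free}
|\mathcal A^{sq}_{\bfs\lambda}|=
\mathcal T(\bfs\lambda)\big(|V(\fq)|-|V^=(\fq)|\big).
\end{equation}

Both $\mathcal D(W)$ and $V^=$ have dimension at most $r-m-1$, by
\eqref{eq: dimensions}. The first is defined by the $G_i$, whose
degrees are at most $d_i$, and by the discriminant $\Disc$, a
Sylvester determinant of degree at most $2r-1$. The second is defined
by the $R_i$ and by $\Disc\circ\,\Phi=\pm\prod_{l\ne l'}(Y_l-Y_{l'})$,
which has degree $r(r-1)$. So \eqref{eq: upper bound} yields
\begin{align}
|V^=(\fq)|&\le r(r-1)\delta\,q^{r-m-1},\label{eq: repeated 1}\\
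0\le|\mathcal A_{\bfs\lambda}|-|\mathcal A^{sq}_{\bfs\lambda}|\le
|\mathcal D(W)(\fq)|&\le(2r-1)\delta\,q^{r-m-1}.\label{eq: repeated 2}
\end{align}
Inserting Theorem \ref{th: count} and \eqref{eq: repeated 1} into
\eqref{eq: square-free} proves the first inequality below, and
\eqref{eq: repeated 2} then gives the second.

\begin{theorem}\label{th: patterns}
Assume $({\sf H}_1)$--$({\sf H}_6)$, and put
$$B:=\big(\delta(D-2)+2\big)q^{1/2}+D(D+2)\delta^2+r(r-1)\delta.$$
Then, for every pattern $\bfs\lambda$,
\begin{align*}
\big||\mathcal A^{sq}_{\bfs\lambda}|-\mathcal T(\bfs\lambda)q^{r-m}\big|
&\le q^{r-m-1}\,\mathcal T(\bfs\lambda)B,\\
\big||\mathcal A_{\bfs\lambda}|-\mathcal T(\bfs\lambda)q^{r-m}\big|
&\le q^{r-m-1}\big(\mathcal T(\bfs\lambda)B+(2r-1)\delta\big).
\end{align*}
\end{theorem}

Theorem \ref{th: intro} follows, since $\delta(D-2)+2\le D\delta$,
$D(D+2)\le3D^2$ and $2r-1\le r^2$.

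\begin{remark}
In \cite{MaPePr20} the theorem is applied to the average cost of
factoring a member of $\mathcal A$. That application also needs a
lower bound on $|\mathcal A|$, obtained there for large $q$ from an
estimate of Lang--Weil type \cite[Theorem 3.12]{MaPePr20}. In fact
$|\mathcal A|=q^{r-m}$ for every $q$. The origin lies on $W^\wt$, so
by $({\sf H}_3)$ the linear parts of the $G_i^\wt$ are linearly
independent. The variables have distinct weights, so the $d_i$ are
distinct and $G_i=c_iA_{r-d_i}+Q_i$, where $c_i\in\fq^*$ and $Q_i$
involves only variables of weight less than $d_i$. Taken in order of
increasing weight, the equations determine $m$ of the coefficients and
leave the other $r-m$ free.
\end{remark}

\end{document}
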